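\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper,margin=2.8cm]{geometry}
\usepackage{amssymb,mathtools}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\dR}{\mathbb{R}}
\newcommand{\dS}{\mathbb{S}}
\newcommand{\rd}{\mathrm{d}}

\title[A short proof of the sphere threshold]{Riesz energy with a power-law external field:\\ a short proof of the sphere threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chafa\"{\i}, Matzke, Saff, Vu, and Womersley found the exact range of exponents $\alpha$ for which the Riesz $s$-energy on $\dR^d$, $-2<s<d-3$, with an external field proportional to $\|x\|^\alpha$ is minimized by the uniform measure on a sphere. We give a short, self-contained proof of their theorem. A single Wronskian identity gives the Frostman inequality inside the sphere, and inversion carries it to the outside. The same argument covers all values of the parameters, and it uses no hypergeometric functions.
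\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}

Let $d\geq2$ and $s>-2$. On $\dR^d$, the Riesz kernel is $K_s(x):=\|x\|^{-s}/s$ if $s\neq0$, and $K_0(x):=-\log\|x\|$. Given an external field $V$, a Borel probability measure $\mu$ on $\dR^d$ has \emph{potential} and \emph{energy}
\[
  U_s^\mu(x):=\int K_s(x-y)\,\rd\mu(y),
  \qquad
  I_{s,V}(\mu):=\iint\bigl(K_s(x-y)+V(x)+V(y)\bigr)\,\rd\mu(x)\,\rd\mu(y).
\]
A minimizer of $I_{s,V}$ among all such measures is an \emph{equilibrium measure}, and $U_s^\mu+V$ is the \emph{modified potential} of $\mu$. We write $\sigma_R$ for the uniform probability measure on the sphere $\{\|x\|=R\}$, and $\sigma$ for $\sigma_1$.

For the fields considered below, $\sigma_R$ is an equilibrium measure exactly when its modified potential is smallest on that sphere. This is the classical \emph{Frostman condition}, proved for completeness in Lemma~\ref{lem:frostman}. The difficulty lies in deciding when it holds.

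\subsection{Main results}

We keep the constants of \cite{CMSVW}. With $\psi_0:=\Gamma'/\Gamma$, they are
\[
  c_{s,d}:=\frac{\Gamma(\frac d2)\,\Gamma(d-s-1)}{\Gamma(\frac{d-s}{2})\,\Gamma(d-\frac s2-1)},
  \qquad
  b_d:=-\log2+\tfrac12\psi_0(d-1)-\tfrac12\psi_0\bigl(\tfrac{d-1}{2}\bigr).
\]
Note that $c_{0,d}=1$. For $-2<s<d-3$, the threshold is $\alpha_{s,d}:=\max\{\alpha_0,\alpha_1\}$, where
\begin{equation}\label{eq:thresholds}
  \alpha_0:=\begin{cases}\dfrac{s\,c_{s,d}}{2-2c_{s,d}}& s\neq0,\\[2ex] -\dfrac1{2b_d}& s=0,\end{cases}
  \qquad\qquad
  \alpha_1:=2-\frac{(s+2)(d-s-4)}{2(d-s-3)}.
\end{equation}
The subscripts record that the first number comes from a condition at radius $0$, and the second from a condition at (rescaled) radius $1$.

\begin{theorem}[{Chafa\"{\i}--Matzke--Saff--Vu--Womersley \cite[Theorem 1.2]{CMSVW}}]\label{thm:main}
Let $-2<s<d-3$, $\gamma>0$, $\alpha>\max\{-s,0\}$, and $V(x)=\frac\gamma\alpha\|x\|^\alpha$. Put
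\[
  R_*:=\Bigl(\frac{c_{s,d}}{2\gamma}\Bigr)^{\frac1{\alpha+s}}.
\]
If $\alpha\geq\alpha_{s,d}$, then $\sigma_{R_*}$ is the unique equilibrium measure, and
\begin{equation}\label{eq:energy}
  I_{s,V}(\sigma_{R_*})=
  \begin{cases}
    \dfrac{\alpha+s}{\alpha s}\,(2\gamma)^{\frac s{\alpha+s}}\,c_{s,d}^{\frac\alpha{\alpha+s}}& s\neq0,\\[2ex]
    \dfrac{1+\log(2\gamma)}{\alpha}+b_d& s=0.
  \end{cases}
\end{equation}
If $\alpha<\alpha_{s,d}$, then no $\sigma_R$ with $R>0$ is an equilibrium measure.
\end{theorem}

The original proof uses a sufficient condition for convex fields, \cite[Theorem 1.4]{CMSVW}. Here that condition comes out as a consequence.

\begin{corollary}[Convex fields]\label{cor:convex}
Let $-2<s\leq d-4$ and $V(x)=v(\|x\|^2)$, with $v:[0,\infty)\to(-\infty,\infty]$ convex. If $R>0$ is such that $v$ is differentiable at $R^2$ and $R^{s+2}v'(R^2)=c_{s,d}/4$, then $\sigma_R$ is the unique equilibrium measure.
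\end{corollary}

\subsection{Connection to other works}

The case $s=d-4$ of Theorem~\ref{thm:main} goes back to Chafa\"{\i}, Saff, and Womersley \cite{CSW}. For $\alpha=2$, see Hertrich, Gr\"af, Beinert, and Steidl \cite{HGBS}, and Frank and Matzke \cite{FM}, who treat attractive--repulsive kernels by repeated differentiation of hypergeometric functions.

The only earlier proof of the full theorem that we know of is that of \cite{CMSVW}. It expresses the potential of the sphere through ${}_2\mathrm F_1$ and ${}_3\mathrm F_2$, and splits the parameters into three regions. In each region, the interior and the exterior of the sphere need separate arguments. Some of these track the signs of all derivatives up to order $\lceil\frac{d-s}2\rceil$ or $\lceil\frac\alpha2\rceil+1$.

From \cite{CMSVW} we keep the reduction to one variable, the two tests that show sharpness, and the idea of proving that the modified potential is unimodal inside the sphere. We replace the verification of the Frostman condition by two observations.
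\begin{itemize}
\item Inside the sphere, the Wronskian of the repulsive and confining forces satisfies a first-order equation whose source term changes sign at most once (Lemma~\ref{lem:inside}).
\item The inequality outside the sphere follows from the inequality inside, for every $\alpha>\max\{-s,0\}$ (Lemma~\ref{lem:outside}).
\end{itemize}

The tools behind these are classical, namely Sturm's comparison method and Kelvin's inversion. The system \eqref{eq:gauss}--\eqref{eq:ode} below is a form of the hypergeometric equation, but we obtain it from two pointwise identities and never solve it. The Laplacian relation \eqref{eq:gauss} between spherical means, and the substitution $r\mapsto1/r$, are also used by Ivanisvili, Lindenberger, M\"uller, and Schmuckenschl\"ager \cite{ILMS} in proving other inequalities for such means. The material in Appendix~\ref{sec:appendix} is standard; see \cite[Chapter 4]{BHS} for background, and Li and Wang \cite[Lemma 3.1]{LW} for the same Gaussian argument with a quadratic field.

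\section{Proofs}

Until Section~\ref{sec:convex}, the hypotheses of Theorem~\ref{thm:main} are in force. Section~\ref{sec:notation} derives the identities that we need for the potential of the unit sphere. Sections~\ref{sec:inside} and~\ref{sec:outside} treat the two sides of the sphere, and Section~\ref{sec:conclusion} combines them.

\subsection{Notation and identities for the proofs}\label{sec:notation}

Fix a unit vector $\theta$, and abbreviate $c:=c_{s,d}$ and $n:=d-s-3>0$. For $r\geq0$, let
\[
  u(r):=U_s^\sigma(r\theta),\qquad
  F(r):=-u'(r),\qquad
  P(r):=(n+1)\int\|r\theta-y\|^{-s-2}\,\rd\sigma(y).
\]
Thus $F$ is the outward force exerted by the sphere. Both $u$ and $P$ are smooth for $r\neq1$. Lemma~\ref{lem:sphere} shows that $u$ is $\mathcal C^2$ and $P$ is continuous on all of $[0,\infty)$, and that $u'$ may be computed under the integral sign. It also evaluates the one integral that we need.

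\begin{lemma}[The force of the sphere]\label{lem:force}
We have $F(0)=0$ and $F>0$ on $(0,\infty)$. Moreover,
\begin{align}
  rF'&=rP-(d-1)F &&(r>0),\label{eq:gauss}\\
  (1-r^2)P'&=2n\bigl((d-2+\alpha_1)F-rP\bigr) &&(r>0,\ r\neq1),\label{eq:ode}
\end{align}
and
\begin{equation}\label{eq:values}
  F(1)=\frac c2,\qquad F'(1)=(\alpha_1-1)F(1),\qquad u(0)-u(1)=\frac{F(1)}{\alpha_0}>0.
\end{equation}
\end{lemma}

\begin{proof}
Since $-\Delta K_s(x)=(n+1)\|x\|^{-s-2}$ for $x\neq0$, we have $-\Delta U_s^\sigma(x)=P(\|x\|)$ off the sphere. In polar coordinates this is \eqref{eq:gauss}, which extends to $r=1$ by continuity. It says that $(r^{d-1}F)'=r^{d-1}P>0$, so $F>0$ on $(0,\infty)$.

Next,
\[
  F(r)=\int\frac{\langle r\theta-y,\theta\rangle}{\|r\theta-y\|^{s+2}}\,\rd\sigma(y),
\]
which vanishes at $r=0$ by symmetry. For $\|y\|=1$ we have $2r\langle r\theta-y,\theta\rangle=\|r\theta-y\|^2-(1-r^2)$. Therefore
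\begin{equation}\label{eq:cosine}
  2rF(r)=\int\|r\theta-y\|^{-s}\,\rd\sigma(y)-\frac{1-r^2}{n+1}\,P(r).
\end{equation}
At $r=1$, this and \eqref{eq:beta} give $F(1)=c/2$. The integral in \eqref{eq:cosine} equals $su(r)$ if $s\neq0$ and $1$ if $s=0$, so its derivative is $-sF$ in both cases. Differentiating \eqref{eq:cosine} and eliminating $F'$ by \eqref{eq:gauss}, we get
\[
  (1-r^2)P'=(n+1)(2d-s-4)F-2nrP.
\]
This is \eqref{eq:ode}, because \eqref{eq:thresholds} is equivalent to $2n(d-2+\alpha_1)=(n+1)(2d-s-4)$.

The right side of \eqref{eq:ode} is continuous at $r=1$. It must vanish there, since otherwise $P$ would diverge logarithmically. So $P(1)=(d-2+\alpha_1)F(1)$, and \eqref{eq:gauss} gives $F'(1)$.

Finally, $u(0)-u(1)=\int_0^1F>0$. By \eqref{eq:u1}, this number is $(1-c)/s$ if $s\neq0$ and $-b_d$ if $s=0$. In both cases it equals $c/(2\alpha_0)$.
\end{proof}

As we shall see, the modified potential of $\sigma_{R_*}$ is, after rescaling,
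\[
  f(r):=u(r)+F(1)\,\frac{r^\alpha}{\alpha}.
\]
We have $f'(1)=0$, and \eqref{eq:values} yields
\begin{equation}\label{eq:tests}
  f''(1)=F(1)\,(\alpha-\alpha_1),
  \qquad
  f(0)-f(1)=F(1)\Bigl(\frac1{\alpha_0}-\frac1\alpha\Bigr).
\end{equation}

\subsection{Inside the sphere}\label{sec:inside}

\begin{lemma}[Unimodality]\label{lem:inside}
If $\alpha\geq\alpha_1$, then $f\geq\min\{f(0),f(1)\}$ on $[0,1]$.
\end{lemma}

\begin{proof}
Put $k:=d-2+\alpha>0$ and $\varphi(r):=r^{1-\alpha}F(r)$, so that
\begin{equation}\label{eq:fprime}
  f'(r)=r^{\alpha-1}\bigl(\varphi(1)-\varphi(r)\bigr).
\end{equation}
Up to a power of $r$, the Wronskian of $r^{\alpha-1}$ and $F$ is
\[
  Z:=r^\alpha\varphi'=rF'-(\alpha-1)F=rP-kF,
\]
where the last step is \eqref{eq:gauss}. In this notation, \eqref{eq:ode} reads $(1-r^2)P'=-2n\bigl(Z+(\alpha-\alpha_1)F\bigr)$. Hence, on $(0,1)$,
\begin{align*}
  rZ'&=rP-k\,rF'+r^2P'\\
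     &=(Z+kF)-k\bigl(Z+(\alpha-1)F\bigr)-\frac{2nr^2}{1-r^2}\bigl(Z+(\alpha-\alpha_1)F\bigr).
\end{align*}
With the integrating factor $w(r):=r^{k-1}(1-r^2)^{-n}$, this becomes
\begin{equation}\label{eq:key}
  (wZ)'=\frac{wF}{r}\,q,
  \qquad
  q(r):=k(2-\alpha)-2n(\alpha-\alpha_1)\frac{r^2}{1-r^2}.
\end{equation}
Also $Z=O(r)$ as $r\to0^+$, so $wZ=O(r^k)\to0$.

Say that a function has \emph{type $(+,-)$} if, for some $\xi\in[0,1]$, it is nonnegative on $(0,\xi)$ and nonpositive on $(\xi,1)$. Either interval may be empty, and ``rises'' and ``falls'' below are meant in the weak sense.

Because $\alpha\geq\alpha_1$, the function $q$ is nonincreasing, so it has type $(+,-)$. By \eqref{eq:key} and $F>0$, the function $wZ$ starts from $0$, rises, and then falls. So $wZ$ has type $(+,-)$, and so does $\varphi'$. Thus $\varphi(1)-\varphi$ falls and then rises to the value $0$ at $r=1$, which means that it too has type $(+,-)$. By \eqref{eq:fprime}, $f$ rises and then falls on $[0,1]$, and its minimum there is at an endpoint.
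\end{proof}

\subsection{Outside the sphere}\label{sec:outside}

\begin{lemma}[Inversion]\label{lem:outside}
For all $r\geq1$, we have $f(r)-f(1)\geq r^{-s}\bigl(f(1/r)-f(1)\bigr)$.
\end{lemma}

\begin{proof}
For $\|y\|=1$ we have $\|r\theta-y\|=r\,\|r^{-1}\theta-y\|$. So $u(r)=r^{-s}u(1/r)$ if $s\neq0$, and $u(r)=u(1/r)-\log r$ if $s=0$. By \eqref{eq:u1} and $c_{0,d}=1$, both cases can be written as
\[
  u(r)-u(1)=r^{-s}\bigl(u(1/r)-u(1)\bigr)-c\int_1^rt^{-s-1}\,\rd t.
\]
Since $F(1)=c/2$, the left side of the claimed inequality minus the right side is $\frac c2H(r)$, where
\[
  H(r):=\frac{r^\alpha-1+r^{-s}-r^{-s-\alpha}}{\alpha}-2\int_1^rt^{-s-1}\,\rd t.
\]
Now $H(1)=0$, and for $r\geq1$,
\[
  r^{s+1}H'(r)=\bigl(r^{\alpha+s}-1\bigr)-\frac{\alpha+s}{\alpha}\bigl(1-r^{-\alpha}\bigr)
  =(\alpha+s)\int_1^r\bigl(t^{\alpha+s}-t^{-\alpha}\bigr)\frac{\rd t}{t}\geq0,
\]
because $\alpha+s>0>-\alpha$.
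\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:conclusion}

Let $R>0$. On the sphere $\{\|x\|=Rr\}$, the modified potential of $\sigma_R$ equals
\[
  R^{-s}\Bigl(u(r)+\gamma R^{\alpha+s}\,\frac{r^\alpha}{\alpha}\Bigr),
\]
plus the constant $-\log R$ if $s=0$. This function of $r$ is stationary at $1$ exactly when $\gamma R^{\alpha+s}=F(1)=c/2$, that is, when $R=R_*$. The expression in parentheses is then $f(r)$. By Lemma~\ref{lem:frostman}, $\sigma_R$ is therefore an equilibrium measure if and only if
\begin{equation}\label{eq:goal}
  R=R_*\quad\text{and}\quad f\geq f(1)\text{ on }[0,\infty),
\end{equation}
and in that case it is the only one.

If \eqref{eq:goal} holds, then $f''(1)\geq0$ and $f(0)\geq f(1)$, so $\alpha\geq\alpha_{s,d}$ by \eqref{eq:tests}. This proves sharpness.

Conversely, let $\alpha\geq\alpha_{s,d}$. Then $f(0)\geq f(1)$ by \eqref{eq:tests}, so Lemma~\ref{lem:inside} gives $f\geq f(1)$ on $[0,1]$. Lemma~\ref{lem:outside} extends this to $[1,\infty)$.

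For the energy, note that $2V=cR_*^{-s}/\alpha$ on the sphere of radius $R_*$. By \eqref{eq:u1}, $I_{s,V}(\sigma_{R_*})$ equals $cR_*^{-s}(\frac1s+\frac1\alpha)$ if $s\neq0$, and $b_d-\log R_*+\frac1\alpha$ if $s=0$. This is \eqref{eq:energy}. \qed

\subsection{Proof of Corollary~\ref{cor:convex}}\label{sec:convex}

For $s\leq d-4$ we have $\alpha_1\leq2$. Take $\alpha=2$ in \eqref{eq:key}. Then $q\leq0$, so $\varphi$ is nonincreasing on $(0,1]$, and $f(0)\geq f(1)$ by \eqref{eq:fprime}. In view of \eqref{eq:tests}, this means that $\alpha_0\leq2$.

Theorem~\ref{thm:main} thus applies to the field $Q(x):=v'(R^2)\|x\|^2$, and the hypothesis on $R$ says that $R_*=R$. By convexity, $V\geq Q+a$ for a constant $a$, with equality where $\|x\|=R$. Hence, for every $\mu\neq\sigma_R$,
\[
  I_{s,V}(\mu)\geq I_{s,Q}(\mu)+2a>I_{s,Q}(\sigma_R)+2a=I_{s,V}(\sigma_R).
\]
This proves the corollary. \qed

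\appendix

\section{Standard facts on Riesz energy and potential}\label{sec:appendix}

We assume the hypotheses of Theorem~\ref{thm:main}. Nothing here depends on the lemmas above.

\subsection{Potential of the unit sphere}

\begin{lemma}\label{lem:sphere}
On $[0,\infty)$, the function $P$ is continuous and $u$ is $\mathcal C^2$, with derivatives given by differentiation under the integral sign. Moreover,
\begin{equation}\label{eq:beta}
  \int\|\theta-y\|^{-p}\,\rd\sigma(y)=c_{p,d}\qquad(p<d-1),
\end{equation}
and
\begin{equation}\label{eq:u1}
  \bigl(u(0),u(1)\bigr)=\begin{cases}(1/s,\ c_{s,d}/s)& s\neq0,\\ (0,\ b_d)& s=0.\end{cases}
\end{equation}
\end{lemma}

\begin{proof}
Under $\sigma$, the variable $t=\frac14\|\theta-y\|^2=\frac12(1-\langle\theta,y\rangle)$ has density proportional to $(t(1-t))^{(d-3)/2}$ on $(0,1)$. By Euler's beta integral, the left side of \eqref{eq:beta} is
\[
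  2^{-p}\,\frac{\Gamma(\frac{d-1-p}2)\,\Gamma(d-1)}{\Gamma(\frac{d-1}2)\,\Gamma(d-1-\frac p2)}.
\]
This equals $c_{p,d}$ by the duplication formula, and its derivative at $p=0$ is $b_d$. We obtain \eqref{eq:beta} and \eqref{eq:u1}.

For $r\geq0$ and $\|y\|=1$ we have $|1-r|\leq\|r\theta-y\|$, and so
\begin{equation}\label{eq:dom}
  \|\theta-y\|\leq2\,\|r\theta-y\|.
\end{equation}
For $y\neq\theta$, the function $r\mapsto K_s(r\theta-y)$ is therefore smooth. Locally uniformly in $r$, this function, its first two derivatives, and the integrand of $P$ are all $O(\|\theta-y\|^{-s-2})$. This bound is integrable because $s+2<d-1$, and dominated convergence gives the regularity.
\end{proof}

\subsection{The Frostman condition}

\begin{lemma}\label{lem:frostman}
Let $R>0$, and let $m$ be the value of $\Phi:=U_s^{\sigma_R}+V$ on $\{\|x\|=R\}$. Then $\sigma_R$ is an equilibrium measure if and only if $\Phi\geq m$ on $\dR^d$. In that case there is no other equilibrium measure.
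\end{lemma}

\begin{proof}
Since $\alpha>\max\{-s,0\}$, the negative part of $K_s(x-y)$ is at most $C+\frac12(V(x)+V(y))$ for some constant $C$. So $I_{s,V}(\mu)\in(-\infty,\infty]$ is well defined. It is finite exactly when $V\in L^1(\mu)$ and $K_s(x-y)\in L^1(\mu\otimes\mu)$, as is the case for every $\sigma_\rho$ with $\rho>0$.

Let $\mu$ have finite energy, and put $\nu:=\mu-\sigma_R$. By \eqref{eq:dom} and scaling, the integral of the positive part of $K_s(x-y)$ against $\rd\sigma_R(y)$ is bounded in $x$. Hence $K_s(x-y)\in L^1(|\nu|\otimes|\nu|)$, and for $t\in[0,1]$ we may expand
\begin{equation}\label{eq:expand}
  I_{s,V}(\sigma_R+t\nu)-I_{s,V}(\sigma_R)
  =2t\int(\Phi-m)\,\rd\mu+t^2\iint K_s(x-y)\,\rd\nu(x)\,\rd\nu(y).
\end{equation}

If $\sigma_R$ is an equilibrium measure, take $\mu=\sigma_\rho$ and let $t\to0^+$. Since $\Phi$ is radial, we get $\Phi\geq m$ away from the origin, and then at the origin by continuity.

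For the converse and for uniqueness, take $t=1$. It suffices to show that the double integral in \eqref{eq:expand} is positive when $\nu\neq0$. For $s>-2$,
\[
  K_s(z)-K_s(\theta)=\frac1{2\Gamma(1+\frac s2)}\int_0^\infty\bigl(e^{-\tau\|z\|^2}-e^{-\tau}\bigr)\tau^{\frac s2-1}\,\rd\tau.
\]
Indeed, both sides vanish at $\|z\|=1$ and have the same derivative in $\|z\|^2$, and the case $z=0$ follows by monotone convergence. For fixed $z$ the integrand has constant sign, so Fubini's theorem applies. As $\nu$ has total mass zero, the double integral equals
\[
  \frac1{2\Gamma(1+\frac s2)}\int_0^\infty\Bigl(\iint e^{-\tau\|x-y\|^2}\,\rd\nu(x)\,\rd\nu(y)\Bigr)\tau^{\frac s2-1}\,\rd\tau.
\]
The inner integral is the integral of $|\widehat\nu|^2$ against a Gaussian density, which is positive unless $\nu=0$.
\end{proof}

\end{document}
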